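\documentclass[letterpaper,oneside]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsthm,amsmath,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\jr}{\mathcal{J}}
\newcommand{\fgr}{\mathcal{Q}}
\newcommand{\extW}{\widetilde{W}}
\newcommand{\twc}{{\underline{c}}}
\newcommand{\br}[1]{\left\langle{#1}\right\rangle}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\DeclareMathOperator{\tr}{tr}
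\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Rep}{Rep}

\title{Diagram automorphisms and cells in affine Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study an arbitrary diagram automorphism of an affine Weyl group of any type. We show that the number of left cells it fixes in a two-sided cell is the trace of its linear part on the invariant cohomology of a Springer fiber. For a reflection of the diagram of type $\tilde A$, we also classify the two-sided cells of the fixed subgroup, which is of type $\tilde C$ with unequal parameters, and count the left cells in each of them by a determinant.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\renewcommand\contentsname{}
\tableofcontents

\section{Introduction}

Our starting point is a theorem of Kim \cite{kim}. Let $\omega$ be the involution $s_i\mapsto s_{n-i}$ of the affine Weyl group of type $\tilde A_{n-1}$. Kim showed that $\omega$ fixes exactly $\fgr^\lambda_\rho(-1)$ left cells in the two-sided cell attached to $\lambda\vdash n$. Here $\fgr^\lambda_\rho$ is a Green polynomial and $\rho$ is the cycle type of the longest element of $S_n$. A combinatorial proof is given in \cite{cfkly}. More recently, Zhang \cite{zhang} has studied affine Robinson-Schensted weights and the fixed points of the alternate evacuation, again in type $A$.

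Our first goal is to remove the restrictions on both the type and the automorphism. Let $\sigma$ be any diagram automorphism of any irreducible affine Weyl group $W_a$. Let $\twc$ be a $\sigma$-stable two-sided cell, corresponding to a nilpotent element $N$ with Springer fiber $\cB_N$ and component group $A_N$. We prove that
$$|\{\textup{left cells in }\twc\}^\sigma|=\tr(\bar\sigma,H^*(\cB_N)^{A_N}),$$
where $\bar\sigma$ is the linear part of $\sigma$, and we refine this formula by descent sets (Theorem \ref{thm:main}). The case $\sigma=1$ was conjectured by Lusztig in 1983 (see \cite{lus:comments}). It is known to follow from the theory developed in \cite{bez04,bo,bfo}; see \cite[4.3]{kim}, and also \cite{xz} for the minimal orbit.

Our second goal is to sharpen the count in type $A$. The $\sigma$-stable left cells correspond to the left cells of $W_a^\sigma$ with unequal parameters, but $\twc\cap W_a^\sigma$ can be a union of several two-sided cells, as Kim remarks for $n=4$. To our knowledge, this decomposition was known only in small rank and for particular families of partitions; see e.g. \cite{gui,shi15}. We determine it for all $n$, all $\lambda$, and all reflections $\sigma$, and we count the left cells in each piece (Theorem \ref{thm:typeC}). We do not determine the analogous decomposition when $W_a$ is not of type $\tilde A$.

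As in \cite{ste} and \cite{kim}, fixed points are counted by a trace. Kim identifies this trace through an equivalence of categories, after a combinatorial reduction special to type $A$. We use instead one simple module of the asymptotic Hecke algebra, on which the basis elements act by nonnegative matrices. It comes from the theorem of Bezrukavnikov-Ostrik \cite{bo}, and is an affine counterpart of the positive realization of special representations in \cite{lus:pos}. The required equivariance then follows from Schur's lemma.

The plan of the paper is as follows: Section \ref{sec:not} fixes notations; Section \ref{sec:aut} describes how diagram automorphisms act on cells and Springer fibers; Section \ref{sec:main} states the two theorems; Section \ref{sec:proof} proves the first one; Section \ref{sec:typeC} proves the second one up to an identity of symmetric functions, which is established in Section \ref{sec:comb}.

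\section{Notations and definitions}\label{sec:not}

\subsection{General setup}
Let $G$ be a simply connected simple algebraic group over $\bC$, or $GL_n$. Fix a pinning with maximal torus $T$. Let $X$ be the character lattice of $T$, $Q\subset X$ the root lattice, and $W$ the Weyl group, with longest element $w_0$. Put $\extW=X\rtimes W$ and $W_a=Q\rtimes W$, and write $e^\mu$ for the translation by $\mu\in X$. Let $S$ be the set of simple reflections of $W_a$, and let $s_0$ be the one outside $W$. For $I\subsetneq S$, let $W_I$ be the finite group generated by $I$. We have $\extW=W_a\rtimes\Omega$, where $\Omega$ consists of the elements of length zero. The character of a $G$-module $V$ is regarded as an element $\ch V\in\Z[X]\subset\Z[\extW]$.

\subsection{Springer fibers}
For a nilpotent element $N$ of the Lie algebra of $G$, let $\cB_N$ be the variety of Borel subalgebras containing $N$. Fix a Jacobson-Morozov homomorphism $j_N\colon SL_2\to G$, and let $F$ be the centralizer of its image. Put $A_N=F/F^\circ$.

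Homology and cohomology have complex coefficients. The Springer action of $W$ on $H^*(\cB_N)=\bigoplus_iH^{2i}(\cB_N)$ commutes with $A_N$, and is normalized so that $H^*(\cB_N)^W=H^0(\cB_N)=\bC$. In type $A$, the ring $H^*(\cB_N)$ is generated by the Chern classes of the line bundles attached to elements of $X$ \cite{hs}.

\subsection{Cells and the asymptotic Hecke algebra}
We refer to \cite{lus87,lus89} for the following facts. Intersection with $W_a$ identifies the cells of $\extW$ with those of $W_a$. Two-sided cells are in bijection with nilpotent orbits, and we write $\twc=\twc_N$ for the cell attached to $N$. Let $\D$ be the finite set of distinguished involutions in $\twc$. Each left cell in $\twc$ contains exactly one $d\in\D$, and is denoted by $\Gamma_d$. The sets $\Gamma_d^{-1}\cap\Gamma_{d'}$ are nonempty. The right descent set $\Des(w)\subset S$ is constant on left cells. By \cite{lx} there is a unique $d_0\in\D$ with $\Des(d_0)\subset\{s_0\}$.

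Let $\cH$ be the Hecke algebra of $\extW$ over $\bC[v^{\pm1}]$, with $(T_s-v)(T_s+v^{-1})=0$. Let $\{C_w\}$ be the Kazhdan-Lusztig basis for which $C_s=T_s-v$, and let $h_{x,y,z}$ be its structure constants. The asymptotic Hecke algebra $\jr_\twc$ is the $\bC$-algebra with basis $\{t_w\mid w\in\twc\}$ whose structure constants are the coefficients of $(-v)^{a(\twc)}$ in $h_{x,y,z}$, where $a$ is Lusztig's $a$-function. The $t_d$ are orthogonal idempotents with sum $1$, and $t_w=t_dt_wt_{d'}$ for $w\in\Gamma_d^{-1}\cap\Gamma_{d'}$. There is a homomorphism $\phi\colon\cH\to\jr_\twc[v^{\pm1}]$ characterized by
\begin{equation}\label{eq:phi}
\phi(C_x)t_y=\sum_{z\in\twc}h_{x,y,z}t_z\qquad(x\in\extW,\ y\in\twc).
\end{equation}
Thus a $\jr_\twc$-module $E$ gives an $\cH$-module $E[v^{\pm1}]$. By setting $v=1$, we also regard $E$ as a $\extW$-module.

\subsection{Partitions and symmetric functions}
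We use the notations of \cite{mac}, with $h_r=0$ unless $r$ is a nonnegative integer. For a partition $\lambda=(1^{m_1}2^{m_2}\cdots)$, put $b(\lambda)=\sum_i(i-1)\lambda_i$. If $N\in\mathfrak{gl}_n$ has Jordan type $\lambda$, we write $\cB_\lambda$ and $\twc_\lambda$ for $\cB_N$ and $\twc_N$. For $w\in S_n$ of cycle type $\rho$, the Green polynomial is $\fgr^\lambda_\rho(t)=\sum_i\tr(w,H^{2i}(\cB_\lambda))t^i$. Let $Q'_\lambda$ be the modified Hall-Littlewood function at $t=-1$, and put $R_\lambda=(-1)^{b(\lambda)}Q'_\lambda$. Then
$$\br{R_\lambda,p_\rho}=\fgr^\lambda_\rho(-1).$$
Let $\partial=\partial/\partial p_1$, which is adjoint to multiplication by $p_1$. Let $\psi$ be the ring homomorphism $h_r\mapsto h_{r/2}$, which is adjoint to the plethysm $p_\rho\mapsto p_{2\rho}$.

\section{Diagram automorphisms}\label{sec:aut}

If $G$ is simple, let $\Theta$ be the group of its pinned automorphisms. Then conjugation identifies $\Omega\rtimes\Theta$ with the group of all automorphisms of $(W_a,S)$. If $G=GL_n$, let $\Theta=\{1,\omega\}$, where $\omega$ is the pinned automorphism acting on $X$ by $-w_0$. In both cases $\Omega\rtimes\Theta$ permutes the cells and the distinguished involutions.

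\begin{defn}
The \emph{linear part} $\bar x$ of $x\in\extW\rtimes\Theta$ is its image in $W\rtimes\Theta$. A \emph{lift} of $\theta\in\Theta$ is an automorphism $\tilde\theta\in\Ad(G)\theta$ such that $\tilde\theta\circ j_N=j_N$.
\end{defn}

A lift exists if and only if $\theta$ stabilizes the orbit of $N$. Let $\Theta_N$ be the group of such $\theta$. A lift acts on $\cB_N$, and two lifts differ by an element of $F$. Since the Springer action is compatible with automorphisms of $G$, we obtain an action of $W\rtimes\Theta_N$ on $H^*(\cB_N)^{A_N}$.

\begin{lem}
The stabilizer of $\twc_N$ in $\Omega\rtimes\Theta$ is $\Omega\rtimes\Theta_N$.
\end{lem}
\begin{proof}
Two-sided cells of $\extW$ are stable under $\Omega$. Lusztig's bijection is characterized by Theorem \ref{thm:kl}(b) below, which is natural with respect to automorphisms of $G$. Hence $\theta(\twc_N)=\twc_{\theta(N)}$.
\end{proof}

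For $\sigma\in\Omega\rtimes\Theta$, the fixed subgroup $W_a^\sigma$ is a Coxeter group, and the length function of $W_a$ restricts to a weight function $L$ on it. This is the quasisplit case of \cite[Chapter 16]{lus14}.

\begin{lem}[cf. {\cite[Lemma 4.2]{kim}}]\label{lem:qs}
The map $\Gamma\mapsto\Gamma\cap W_a^\sigma$ is a bijection from the $\sigma$-stable left cells to the left cells of $(W_a^\sigma,L)$. Two-sided equivalence in $(W_a^\sigma,L)$ is generated by left and right equivalence.
\end{lem}
\begin{proof}
By \cite[Chapter 16]{lus14}, the left cells of $(W_a^\sigma,L)$ are the nonempty sets $\Gamma\cap W_a^\sigma$, and the properties P1--P15 hold. The cell $\Gamma_d$ is $\sigma$-stable if and only if $\sigma(d)=d$, which gives the first claim. The second follows from P4, P9, and P10.
\end{proof}

\section{Main theorems and some remarks}\label{sec:main}

\subsection{Fixed left cells}
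In this subsection $G$ is simple, so $W_a$ is an arbitrary irreducible affine Weyl group.

\begin{thm}[Main theorem]\label{thm:main}
Let $\sigma$ be an automorphism of $(W_a,S)$ which stabilizes $\twc_N$. Then the number of $\sigma$-stable left cells in $\twc_N$ is
$$\tr(\bar\sigma,H^*(\cB_N)^{A_N}).$$
More generally, let $I\subsetneq S$ be $\sigma$-stable, and let $\overline{W_I}$ be the image of $W_I$ in $W$. Then the number of $\sigma$-stable left cells in $\twc_N$ whose descent set is disjoint from $I$ is $\tr(\bar\sigma,H^*(\cB_N)^{A_N\times\overline{W_I}})$.
\end{thm}

\begin{example}
Let $\sigma$ be a reflection of the diagram $\tilde A_{n-1}$, $n\geq3$. Then $\bar\sigma$ acts on $X$ by $-u$ for an involution $u\in S_n$, so it acts on $H^{2i}(\cB_\lambda)$ by $(-1)^iu$. The trace is $\fgr^\lambda_\rho(-1)$, where $\rho$ is the cycle type of $u$. For $u=w_0$ this is the main theorem of \cite{kim}. For the other class of reflections, compare \cite{zhang}. We claim no novelty for these two counts.
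\end{example}

\begin{example}
Let $G$ be of type $E_6$ and $N$ of type $D_5$. Then $H^*(\cB_N)=\bC\oplus V\oplus(S^2V/\bC)$, where $V$ is the reflection representation. The nontrivial $\theta\in\Theta$ has trace $2$ on $V$. Hence it fixes $1+2+4=7$ of the $27$ left cells in $\twc_N$.
\end{example}

\begin{cor}
For every group $H$ of automorphisms of $(W_a,S)$, Theorem \ref{thm:main} determines the number of $H$-stable left cells in $\twc_N$. Hence it determines the set of left cells in $\twc_N$ as an $\Omega\rtimes\Theta_N$-set, up to isomorphism.
\end{cor}
\begin{proof}
The number in question is $|\D\cap W_a^H|$. The descent set of an element of $W_a^H$ is $H$-stable. By induction on length, $W_a^H$ is therefore generated by the longest elements of the groups $W_I$, where $I\neq S$ is an $H$-orbit. So $W_a^H$ depends only on the orbits of $H$ on $S$. Outside type $\tilde A$, inspection of the diagrams shows that some single automorphism has the same orbits as $H$. (Only $\tilde D_n$ and $\tilde E_6$ have noncyclic automorphism groups.)

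In type $\tilde A_{n-1}$, a noncyclic $H$ is generated by a reflection $\sigma$ and a rotation of some order $r$. The fixed group of the rotation is the affine symmetric group on $n/r$ letters, with equal parameters. Its cell $\twc_\mu$ contains the longest element of a parabolic subgroup whose type is the transpose of $\mu$ \cite{shi86}. In $W_a$, this is the longest element of a parabolic subgroup whose type is the transpose of $r\mu$. Hence $\twc_\mu\subset\twc_{r\mu}$. Thus $\twc_\lambda$ has no $H$-stable left cell unless $\lambda=r\mu$, and in that case we count the $\sigma$-stable left cells in $\twc_\mu$.

Finally, an action of a finite group on a finite set is determined by the numbers of fixed points of all subgroups.
\end{proof}

\subsection{Two-sided cells for type $C$}\label{sec:statC}
Now let $G=GL_n$ with $n\geq3$. Then $\Omega$ is generated by $\tau=e^{\epsilon_1}(1\,2\cdots n)$, where $\epsilon_1,\ldots,\epsilon_n$ is the standard basis of $X$. With indices modulo $n$, we have $\tau s_i\tau^{-1}=s_{i+1}$ and $\omega(s_i)=s_{n-i}$. Up to conjugacy, a reflection $\sigma$ of the diagram is one of the following, where $n=2m+f$.
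$$\begin{array}{c|c|c}
f&\sigma&\textup{values of $L$ on the simple reflections}\\\hline
0&\omega&1,2,\ldots,2,1\\
1&\omega&1,2,\ldots,2,3\\
2&\tau\omega&3,2,\ldots,2,3
\end{array}$$
In each case $W_a^\sigma$ is of type $\tilde C_m$, with $\tilde C_1=\tilde A_1$. Put $\delta=\floor{f/2}$.

For $\lambda=(1^{m_1}2^{m_2}\cdots)\vdash n$, let $K=\{k\mid m_k\textup{ is odd}\}$. Let $\hat K$ be obtained from $K$ by adjoining $-f$ if $f>0$, and then adjoining $0$ if this is needed to make the cardinality even. Since $\sum_{k\in K}k\equiv f\pmod 2$, the set $\hat K$ has an even number of elements of each parity.

\begin{defn}
A subset $P\subset K$ is \emph{balanced} if it contains exactly half of the odd elements of $\hat K$ and exactly half of the even elements of $\hat K$.
\end{defn}

For distinct $a\in K$ and $b\in\hat K$, put $r=(a+b)/2$ and
$$\kappa(a,b)=\begin{cases}
h_r&\textup{if }b\leq0,\\
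\sum_{0\leq2i\leq b}h_ih_{r-i}&\textup{if }0<b<a,\\
-\sum_{0\leq2i<a}h_ih_{r-i}&\textup{if }a<b.
\end{cases}$$
This vanishes if $a$ and $b$ have different parities. For balanced $P$, let $\Delta_P=\det(\kappa(a,b))_{a\in P,\,b\in\hat K-P}$. It is defined up to sign, and the empty determinant is $1$.

\begin{thm}\label{thm:typeC}
The two-sided cells of $(W_a^\sigma,L)$ contained in $\twc_\lambda$ are in bijection with the balanced subsets of $K$. Thus, if $K$ has $k_1$ odd and $k_0$ even elements, their number is
$$\binom{k_1}{\lceil k_1/2\rceil}\binom{k_0}{\lceil(k_0+\delta)/2\rceil}.$$
The number of left cells in the two-sided cell attached to $P$ is
$$m!\,\prod_{k\geq1}\left(\frac{2^k}{k!}\right)^{\floor{m_k/2}}|\operatorname{ex}(\Delta_P)|,$$
where $\operatorname{ex}$ is the specialization $h_i\mapsto1/i!$.
\end{thm}

\begin{example}
For $n=4$ and $f=0$, only $\lambda=(3,1)$ has more than one balanced subset. We get $6$ two-sided cells in total, in agreement with \cite[4.2]{kim}. For $\lambda=(5,3,1)$ we have $\hat K=\{5,3,1,-1\}$. Up to sign,
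$$\Delta_{\{5,3\}}=h_2^2-h_3h_1,\qquad\Delta_{\{5,1\}}=h_4+h_3h_1+h_2^2,\qquad\Delta_{\{3,1\}}=h_4.$$
So the $14$ left cells fixed by $\omega$ fall into three two-sided cells, which contain $2$, $11$, and $1$ of them.
\end{example}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Two known theorems}
Fix $N$ and $\twc=\twc_N$. The first result we need describes $\jr_\twc$ together with its basis.

\begin{thm}[{\cite[Theorems 1, 2, and 4]{bo}}]\label{thm:bo}
There are a finite $F$-set $Y$ of centrally extended points and an algebra isomorphism $\jr_\twc\simeq K^F(Y\times Y)_\bC$ which takes the basis $\{t_w\}$ to the basis $\{V_w\}$ of irreducible bundles. For a $G$-module $V$, it takes $\phi|_{v=1}(\ch V)$ to the constant bundle $V|_F$ on the diagonal.
\end{thm}

Here the stabilizer of each $y\in Y$ is equipped with a central extension by $\bC^\times$. Bundles are projectively equivariant, and the extension acting on the fiber at $(y,y')$ is the difference of those at $y$ and $y'$. The product is given by $(V*V')_{y,y''}=\bigoplus_{y'}V_{y,y'}\otimes V'_{y',y''}$. The last assertion is stated in \cite{bo} in terms of convolution with the central sheaf of $V$. To pass to our formulation, recall that in the Grothendieck ring $\Z[\extW]$ this sheaf has class $\ch V$, and the simple perverse sheaves have classes $C_w|_{v=1}$ \cite{gai,ab}.

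The second result describes the simple $\jr_\twc$-modules. Let $\bC^\times$ act on $\cB_N$ through $D_v=j_N(\operatorname{diag}(v,v^{-1}))$. For a semisimple $g\in F$, generating the closed subgroup $\br{g}$, put
$$\cM(g)=K^{\br{g}\times\bC^\times}(\cB_N)\otimes_{\Rep(\br{g})}\bC,$$
where the representation ring $\Rep(\br{g})$ acts on $\bC$ by evaluation at $g$. This is a free $\bC[v^{\pm1}]$-module of finite rank. By \cite{kl87} it carries commuting actions of $\cH$ and of the component group of $Z_F(g)$, and the construction is natural with respect to automorphisms of $G$. We normalize it so that each $C_s$ acts by zero when $N$ is regular. For an irreducible representation $\pi$ of the component group, let $\cM(g,\pi)$ be its multiplicity space in $\cM(g)$.

\begin{thm}\label{thm:kl}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Bernstein's central element of $\cH$ attached to a $G$-module $V$, which specializes to $\ch V$ at $v=1$, acts on $\cM(g)$ by $\tr(gD_v,V)$.
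\item Let $E$ be a simple $\jr_\twc$-module. Then the $\cH\otimes\bC(v)$-module $E\otimes\bC(v)$ is absolutely simple and determines $E$. It is isomorphic to $\cM(g,\pi)\otimes\bC(v)$ for a pair $(g,\pi)$, unique up to $F$-conjugacy, which we call the parameter of $E$.
\item Suppose that $G'=Z_G(g)$ is a standard Levi subgroup, with Weyl group $W'$ and Springer fiber $\cB'_N$. Then $\cM(g)|_{v=1}$ is induced from the $X\rtimes W'$-module $H_*(\cB'_N)$. Here $W'$ acts by the Springer action, and $e^\mu$ acts by $\mu(g)\exp(c_\mu)$, where $c_\mu$ is the Chern class of the line bundle attached to $\mu$. For $g=1$ this identification is compatible with all automorphisms of $G$ fixing $j_N$.
\end{enumerate}
\end{thm}

Part (a) is in \cite{kl87}. For (b), see \cite[Theorems 4.2 and 4.8]{lus89}; another proof is given in \cite{bkk}. For (c), see \cite{kato} and \cite[Chapters 7 and 8]{cg}; it reduces to the case of central $g$ by \cite[Theorem 6.2]{kl87}.

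\subsection{Thin modules}
We say that a $\jr_\twc$-module $E$ is \emph{thin} if it is simple and $\dim t_dE=1$ for all $d\in\D$.

\begin{lem}\label{lem:coinv}
Let $E$ be a $\jr_\twc$-module. For $s\in S$, the space $(s-1)E$ is the sum of the $t_dE$ with $s\in\Des(d)$. Consequently, the space of $W_I$-coinvariants of $E$ is identified with the sum of the $t_dE$ with $\Des(d)\cap I=\emptyset$.
\end{lem}
\begin{proof}
At $v=1$ we have $C_s=s-1$. If $h_{s,y,z}\neq0$, then $sz<z$, so $t_z=t_dt_z$ for some $d$ with $s\in\Des(d)$. By \eqref{eq:phi} this gives one inclusion. If $s\in\Des(d)$, then $C_sC_d=-(v+v^{-1})C_d$, so $s-1$ acts on $t_dE$ by $-2$. This gives the other.
\end{proof}

\begin{prop}\label{prop:thin}
Let $E$ be a thin module with parameter $(g,\pi)$, where $g=1$ or $G=GL_n$. Suppose that $\theta\in\Theta_N$ has a lift $\tilde\theta$ which fixes $g$.
\begin{enumerate}[label=\textup{(\alph*)}]
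\item $\pi$ is trivial, and the $W$-invariants of $\cM(g,1)|_{v=1}$ form a line.
\item There is a unique operator $\theta_E$ on $E$ which is the identity on $t_{d_0}E$ and satisfies $\theta_Et_w=t_{\theta(w)}\theta_E$ for all $w\in\twc$.
\item Let $\theta_\cM$ be the scalar multiple of the operator $\tilde\theta$ on $\cM(g,1)|_{v=1}$ which is the identity on the $W$-invariants. Then
$$\tr(w\theta_E,E)=\tr(w\theta_\cM,\cM(g,1)|_{v=1})\qquad\textup{for all }w\in\extW.$$
\end{enumerate}
\end{prop}
\begin{proof}
By Theorem \ref{thm:kl}(b), $E[v^{\pm1}]$ and $\cM(g,\pi)$ are lattices in the same module over $\bC(v)$. Hence their specializations at $v=1$ have the same character. Lemma \ref{lem:coinv} with $I=S-\{s_0\}$ shows that this character contains the trivial character of $W$ exactly once. If $g=1$, this forces $\pi=1$, because $H_*(\cB_N)^W=H_0(\cB_N)$. If $G=GL_n$, then $Z_F(g)$ is connected. This proves (a).

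Let $k$ be the order of $\theta$. By naturality, $\tilde\theta$ acts on $\cM(g,1)$, and $\tilde\theta h=\theta(h)\tilde\theta$ for $h\in\cH$. Its $k$-th power is given by an element of $Z_F(g)$, so it acts trivially. In particular, $E\otimes\bC(v)$ is isomorphic to its twist by $\theta$. Since $\phi$ commutes with $\theta$, Theorem \ref{thm:kl}(b) shows that the same holds for $E$. An intertwiner preserves the line $t_{d_0}E$ because $\theta(d_0)=d_0$. Now Schur's lemma gives (b), and also $\theta_E^k=1$.

By absolute simplicity, $\tilde\theta=\zeta\theta_E$ on $E\otimes\bC(v)$ for some $\zeta\in\bC(v)$. As $\zeta^k=1$, it is a constant. Therefore
$$\tr(T_w\theta_E,E[v^{\pm1}])=\tr(T_w\zeta^{-1}\tilde\theta,\cM(g,1))\qquad(w\in\extW).$$
Set $v=1$ and average over $w\in W$. The left side becomes $1$ by Lemma \ref{lem:coinv}. Hence $\zeta^{-1}\tilde\theta=\theta_\cM$, and (c) follows.
\end{proof}

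\subsection{The positive module}
We now prove Theorem \ref{thm:main}. The unit of $K^F(Y\times Y)$ is the trivial line bundle on the diagonal. Hence the $F$-orbits in $Y$ can be labeled as $Y_d$, $d\in\D$, so that $V_d$ is the trivial line bundle on the diagonal of $Y_d$. If $w\in\Gamma_d^{-1}\cap\Gamma_{d'}$, then $V_w$ is supported in $Y_d\times Y_{d'}$.

Let $t_w$ act on $\bC[Y]$ by the matrix $(\dim(V_w)_{y,y'})$. This is an action of $\jr_\twc$ which commutes with $F$. The submodule $E=\bC[Y]^F$ has the basis $b_d=\sum_{y\in Y_d}y$, with $t_dE=\bC b_d$, and
\begin{equation}\label{eq:pos}
t_wb_{d'}=n_wb_d\quad\textup{with }n_w>0\qquad(w\in\Gamma_d^{-1}\cap\Gamma_{d'}).
\end{equation}
All the sets $\Gamma_d^{-1}\cap\Gamma_{d'}$ are nonempty, so $E$ is thin. Let $(g,\pi)$ be its parameter. By Theorem \ref{thm:bo}, $\ch V$ acts on $E$ by $\dim V$. By Theorem \ref{thm:kl}(a), $\tr(g,V)=\dim V$ for every $G$-module $V$, so $g=1$.

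Thus Proposition \ref{prop:thin} applies to every $\theta\in\Theta_N$. By their uniqueness, the operators $\theta_E$ make $E$ a module over $\extW\rtimes\Theta_N$. We have $\cM(1,1)|_{v=1}=H_*(\cB_N)^{A_N}$, and $\theta_\cM=\tilde\theta$ because $\tilde\theta$ acts trivially on $H_0(\cB_N)$. Moreover $e^\mu-1$ strictly lowers the homological degree. Hence
\begin{equation}\label{eq:char}
\tr(x,E)=\tr(\bar x,H_*(\cB_N)^{A_N})\qquad(x\in\extW\rtimes\Theta_N).
\end{equation}

Next we compute the action of $\sigma=\gamma\theta\in\Omega\rtimes\Theta_N$ on the basis. We have $\theta_Eb_d=a_db_{\theta(d)}$ for some scalars $a_d$, with $a_{d_0}=1$. Applying $\theta_E$ to \eqref{eq:pos} with $d'=d_0$ gives $n_wa_d=n_{\theta(w)}$, so $a_d>0$. By \eqref{eq:phi} we have $\gamma b_d=t_{\gamma d}b_d$, which is a positive multiple of $b_{\gamma d\gamma^{-1}}$ by \eqref{eq:pos}. So $\sigma b_d$ is a positive multiple of $b_{\sigma(d)}$. Since $\sigma$ has finite order, $\sigma b_d=b_d$ whenever $\sigma(d)=d$.

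By Lemma \ref{lem:coinv}, the number of $d\in\D^\sigma$ with $\Des(d)\cap I=\emptyset$ is therefore the trace of $\sigma$ on the $W_I$-coinvariants of $E$. By \eqref{eq:char}, this trace equals
$$\frac1{|W_I|}\sum_{y\in W_I}\tr(y\sigma,E)=\tr(\bar\sigma,H_*(\cB_N)^{A_N\times\overline{W_I}}).$$
Passing to the dual representation conjugates this number, which is an integer. So homology may be replaced by cohomology, and Theorem \ref{thm:main} is proved.

\section{Proof of Theorem \ref{thm:typeC}}\label{sec:typeC}

We keep the notations of Section \ref{sec:statC}, with $\twc=\twc_\lambda$. We first attach to each $\sigma$-stable left cell a character of a finite $2$-group, which determines its two-sided cell. We then compute the multiplicity of each character.

\subsection{An invariant of fixed left cells}
The group $F=\prod_kGL_{m_k}$ is connected, and its central extensions by $\bC^\times$ split. Hence Theorem \ref{thm:bo} identifies $\jr_\twc$ with the algebra of $\D\times\D$ matrices over $\Rep(F)_\bC$, as was first proved by Xi \cite{xi}. We write the elements of $\Gamma_d^{-1}\cap\Gamma_{d'}$ as triples $(d,d',V)$, where $V$ is an irreducible $F$-module.

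Decompose $\bC^n$ into irreducible $SL_2$-modules of dimensions $\lambda_1,\ldots,\lambda_l$. Let $T_F\subset F$ be the maximal torus of elements $g$ which act on the $i$-th summand by a scalar $g_i$. For $g\in T_F$, define a thin module $E_g$ with basis $\{b_d\}$ by
$$t_{(d,d',V)}b_{d'}=\tr(g,V)b_d.$$

\begin{lem}\label{lem:param}
The parameter of $E_g$ is $(g,1)$.
\end{lem}
\begin{proof}
Let the parameter be $(g',1)$ with $g'\in T_F$. Comparing the two descriptions of the action of $\ch V$, we see that $g'$ is $G$-conjugate to $g$. Suppose that the $g_i$ are distinct. Then $g'$ has $l$ distinct eigenvalues, so each occurs on just one summand. The eigenvalue $g_i$ has multiplicity $\lambda_i$, so $g'$ is $F$-conjugate to $g$.

Thus Bernstein's element attached to $V$ acts on $E_g[v^{\pm1}]$ by $\tr(gD_v,V)$ for $g$ in a dense subset of $T_F$. By continuity this holds for all $g$. Hence $g'D_v$ and $gD_v$ always have the same eigenvalues in $\bC(v)$, namely the $g_iv^{\lambda_i-1},g_iv^{\lambda_i-3},\ldots,g_iv^{1-\lambda_i}$. These determine the multiset of pairs $(g_i,\lambda_i)$, and so the $F$-conjugacy class of $g$.
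\end{proof}

For $A\subset K$, let $z_A\in F$ be $-1$ in the factors $GL_{m_k}$ with $k\in A$, and $1$ in the others. These elements form a group $Z\simeq\{\pm1\}^K$.

Choose an $SL_2$-invariant nondegenerate bilinear form on each summand of $\bC^n$. The inverse adjoint with respect to their orthogonal sum is a lift $\tilde\omega$ of $\omega$. It inverts $T_F$, so it fixes $Z$. By Proposition \ref{prop:thin}, $E_z$ is a module over $\extW\rtimes\Theta$ for every $z\in Z$.

\begin{lem}\label{lem:chi}
There are one-dimensional characters $\chi_d$ of $F$, for $d\in\D$, such that
$$\sigma(d,d',V)=(\sigma(d),\sigma(d'),\chi_d\otimes V^*\otimes\chi_{d'}^{-1}),$$
and such that $\sigma b_d=\chi_d(z)b_{\sigma(d)}$ in $E_z$ for all $z\in Z$.
\end{lem}
\begin{proof}
First consider $\omega$. By Lemma \ref{lem:param} and naturality, the twist of $E_g$ by $\omega$ is $E_{g^{-1}}$. Hence $\omega(d_0,d_0,V)=(d_0,d_0,V^*)$. Write $\omega(d,d_0,\bC)=(\omega(d),d_0,\chi_d)$ and $\omega(d_0,d,\bC)=(d_0,\omega(d),\chi'_d)$. The relation $t_{(d_0,d,\bC)}t_{(d,d_0,\bC)}=t_{d_0}$ shows that $\chi_d$ and $\chi'_d$ are mutually inverse characters. The first formula now follows from
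$$t_{(d,d',V)}=t_{(d,d_0,\bC)}\,t_{(d_0,d_0,V)}\,t_{(d_0,d',\bC)}.$$
Since $\chi_{d_0}=1$ and $\tr(z,V^*)=\tr(z,V)$, the map $b_d\mapsto\chi_d(z)b_{\omega(d)}$ has the properties in Proposition \ref{prop:thin}(b). This gives the second formula.

Next, $\phi(T_\tau)=\sum_dt_{\tau d}$ is an invertible monomial matrix. So $\tau d=(\tau d\tau^{-1},d,\zeta_d)$ for a one-dimensional character $\zeta_d$. Conjugation by this matrix sends $t_w$ to $t_{\tau w\tau^{-1}}$. Hence both formulas hold for $\tau\omega$, with $\zeta_{\omega(d)}\chi_d$ in place of $\chi_d$.
\end{proof}

\begin{prop}\label{prop:inv}
Two elements $d,d'\in\D^\sigma$ lie in the same two-sided cell of $(W_a^\sigma,L)$ if and only if $\chi_d|_Z=\chi_{d'}|_Z$.
\end{prop}
\begin{proof}
Since $\sigma$ inverts $\extW/W_a\simeq\Z$, we have $\extW^\sigma=W_a^\sigma$. By Lemma \ref{lem:chi}, $\Gamma_d^{-1}\cap\Gamma_{d'}$ meets $W_a^\sigma$ if and only if $V\simeq V^*\otimes\chi_d\chi_{d'}^{-1}$ for some irreducible $V$. Consider a factor $GL_r$ of $F$, on which $\chi_d\chi_{d'}^{-1}=\det^j$. We need a dominant weight $\nu$ with $\nu_i+\nu_{r+1-i}=j$ for all $i$, and this exists if and only if $r$ or $j$ is even. So $\Gamma_d^{-1}\cap\Gamma_{d'}$ meets $W_a^\sigma$ exactly when $\chi_d|_Z=\chi_{d'}|_Z$. As this is an equivalence relation, Lemma \ref{lem:qs} completes the proof.
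\end{proof}

\subsection{A trace formula}
Let $\iota=w_0\omega$, which commutes with $W$ and inverts $X$. Then $\sigma=e^{\delta\epsilon_1}u\iota$, where $u\in S_n$ is the involution $i\mapsto n+1+\delta-i$ modulo $n$. It has $f$ fixed points, and $1$ is one of them if $f=2$.

For $\alpha\vdash m$, let $S_\alpha$ be the Young subgroup of type $\alpha$ on the letters $\delta+1,\ldots,\delta+m$. Then $S_\alpha\times uS_\alpha u=W_{I_\alpha}$ for a $\sigma$-stable subset $I_\alpha\subset S$. For a character $\chi$ of $Z$, put
$$n_\alpha(\chi)=|\{d\in\D^\sigma\mid\chi_d|_Z=\chi,\ \Des(d)\cap I_\alpha=\emptyset\}|.$$
Given $A\subset K$, let $\lambda^-$ consist of all parts of $\lambda$ whose size is in $A$, and let $\lambda^+$ consist of the others. With $R_\pm=R_{\lambda^\pm}$, define
\begin{equation}\label{eq:Phi}
\Phi_A=\begin{cases}
\psi(R_-R_+)&\textup{if }f=0,\\
\psi(R_-\cdot\partial R_++\partial R_-\cdot R_+)&\textup{if }f=1,\\
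\psi(R_-\cdot\partial^2R_+-\partial^2R_-\cdot R_+)&\textup{if }f=2.
\end{cases}
\end{equation}
This is a symmetric function of degree $m$.

\begin{lem}\label{lem:trace}
We have $\sum_\chi n_\alpha(\chi)\chi(z_A)=\br{\Phi_A,h_\alpha}$.
\end{lem}
\begin{proof}
Put $z=z_A$. By Lemmas \ref{lem:coinv} and \ref{lem:chi}, the left side is the average of $\tr(y\sigma,E_z)$ over $y\in W_{I_\alpha}$. By Proposition \ref{prop:thin}(c), we may compute these traces on $\cM=\cM(z)|_{v=1}$, with $\omega$ acting by $\omega_\cM$.

After conjugation, Theorem \ref{thm:kl}(c) shows that $\cM$ is induced from $H_*(\cB_{\lambda^-}\times\cB_{\lambda^+})$. Let $\iota$ act on this homology by $(-1)^i$ in degree $2i$. Since $z^2=1$, this is compatible with the inversion of $X$. By induction of representations we get an action of $\extW\rtimes\Theta$ on $\cM$, in which $\omega$ is the identity on the $W$-invariant line.

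We claim that $\omega$ acts here by $\omega_\cM$. The summands of the induced module have distinct generalized $X$-weights, and $H^*(\cB_{\lambda^-}\times\cB_{\lambda^+})$ is generated by the classes $c_\mu$. So the dual of $\cM$ is generated by its $W$-invariant line. Hence every $\extW$-endomorphism of $\cM$ is a scalar, and the claim follows.

For $x\in S_n$ and $\mu\in X$, the formula for an induced character now gives
$$\tr(e^\mu x\iota,E_z)=\sum_J(-1)^{\sum_{i\in J}\mu_i}\,\fgr^{\lambda^-}_{x|J}(-1)\,\fgr^{\lambda^+}_{x|J^c}(-1).$$
Here $J$ runs over the $x$-stable subsets of $\{1,\ldots,n\}$ of size $|\lambda^-|$, and $x|J$ is the cycle type of $x$ on $J$.

Take $y=y_1\cdot uy_2u$ with $y_1,y_2\in S_\alpha$. Then $y\sigma=e^{\delta\epsilon_1}x\iota$ with $x=yu$. The cycle type of $x$ is $2\rho\cup(1^f)$, where $\rho$ is the cycle type of $y_1y_2$ on the $m$ letters. Group the subsets $J$ according to the fixed points of $x$ they contain. If $f=2$, the two groups containing exactly one fixed point cancel, since the sign is $-1$ exactly when $1\in J$. In all cases we obtain $\tr(y\sigma,E_z)=\br{\Phi_A,p_\rho}$. The average of $p_\rho$ over $S_\alpha$ is $h_\alpha$, which proves the lemma.
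\end{proof}

\subsection{End of the proof}
It remains to invert the Fourier transform in Lemma \ref{lem:trace}. This is done by the following proposition, which is proved in Section \ref{sec:comb}. Put
$$\Pi_\lambda=\prod_{k\geq1}\Big(\sum_{i=0}^kh_ih_{k-i}\Big)^{\floor{m_k/2}}.$$

\begin{prop}\label{prop:det}
There is a bijection $\chi\mapsto P$ from the characters of $Z$ to the subsets of $K$ such that
$$2^{-|K|}\sum_{A\subset K}\chi(z_A)\Phi_A=\begin{cases}\pm\Pi_\lambda\Delta_P&\textup{if $P$ is balanced,}\\0&\textup{otherwise.}\end{cases}$$
Moreover, $\Delta_P\neq0$ for every balanced $P$.
\end{prop}

Since $I_{(1^m)}$ is empty, $n_{(1^m)}(\chi)$ counts all $d\in\D^\sigma$ with $\chi_d|_Z=\chi$. If $P$ is not balanced, this number is zero by Lemma \ref{lem:trace} and Proposition \ref{prop:det}. If $P$ is balanced, then $n_\alpha(\chi)=\pm\br{\Pi_\lambda\Delta_P,h_\alpha}$. This is nonzero for some $\alpha$, because the $h_\alpha$ form a basis. So $\chi$ occurs among the $\chi_d|_Z$ exactly when $P$ is balanced, and Proposition \ref{prop:inv} gives the bijection in Theorem \ref{thm:typeC}. The number of left cells in the corresponding two-sided cell is
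$$n_{(1^m)}(\chi)=|\br{\Pi_\lambda\Delta_P,h_1^m}|=m!\,|\operatorname{ex}(\Pi_\lambda\Delta_P)|.$$
As $\operatorname{ex}(\sum_ih_ih_{k-i})=2^k/k!$, Theorem \ref{thm:typeC} follows.

\section{Proof of Proposition \ref{prop:det}: symmetric functions}\label{sec:comb}

\subsection{Removing repeated parts}
We begin with the reduction used in \cite[Proposition 5.2]{kim}. By \cite[Theorems 2.1 and 2.2]{llt}, we have $R_{\mu\cup(k,k)}=R_\mu\,h_k[p_2]$. Also $\partial(h_k[p_2])=0$ and $\psi(h_k[p_2])=\sum_ih_ih_{k-i}$. Regard subsets of $K$ as strict partitions. Then $\Phi_A=\Pi_\lambda\Phi'_A$, where $\Phi'_A$ is given by \eqref{eq:Phi} with $R_-=R_A$ and $R_+=R_{K-A}$.

\subsection{Pfaffians}
We work in the exterior algebra over the ring of symmetric functions with generators $\xi_a$, $a\in K$. Order the positive integers by
$$1\prec3\prec5\prec\cdots\prec6\prec4\prec2.$$
Let $\xi_A$ be the product of the $\xi_a$, $a\in A$, in this order. If $b<a$, then $b\prec a$ exactly when $b$ is odd. Hence for $A=\{a_1>\cdots>a_r\}$ we have
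\begin{equation}\label{eq:sign}
\xi_{a_1}\cdots\xi_{a_r}=(-1)^{b(A)}\xi_A.
\end{equation}
For $j=0,1,2$ put
$$\Xi_j=\sum_{A\subset K}\psi(\partial^jR_A)\xi_A,\qquad U_j=\sum_{a\in K}h_{(a-j)/2}\,\xi_a.$$
Also put $M=\sum_{a>b}M_{ab}\xi_a\xi_b$, where $M_{ab}=-M_{ba}=\psi(Q'_{(a,b)})$ for $a>b$ in $K$.

\begin{lem}\label{lem:pf}
We have $\Xi_0=(1+U_0)\exp M$, and $\Xi_j=U_j\Xi_0$ for $j=1,2$. For distinct $a,b\in K$,
\begin{equation}\label{eq:M}
M_{ab}+h_{a/2}h_{b/2}=2(-1)^a\kappa(a,b).
\end{equation}
\end{lem}
\begin{proof}
Let $H(x)=\sum_ih_ix^i$. By the raising operator formula \cite[III.2]{mac}, $Q'_\mu$ is the coefficient of $x^\mu$ in
$$\prod_{i<j}\frac{x_i-x_j}{x_i+x_j}\prod_iH(x_i),$$
expanded in powers of $x_j/x_i$ for $i<j$. We may append a zero part to make the number of variables even. Then the first product is the Pfaffian of its factors, by Schur's identity \cite[III.8]{mac}. So $Q'_\mu$ is the Pfaffian of the $Q'_{(\mu_i,\mu_j)}$, where $Q'_{(a,0)}=h_a$. With \eqref{eq:sign}, this says
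$$\sum_{A\subset K}R_A\xi_A=\Big(1+\sum_ah_a\xi_a\Big)\exp\Big(\sum_{a>b}Q'_{(a,b)}\xi_a\xi_b\Big).$$

Apply the ring homomorphism $\psi\circ\exp(\varepsilon\partial)$ to the coefficients, and work modulo $\varepsilon^3$. It sends $H(x)$ to $\exp(\varepsilon x)H(x^2)$, and
$$\frac{x-y}{x+y}\exp(\varepsilon(x+y))\equiv\frac{x-y}{x+y}+\varepsilon(x-y)+\frac{\varepsilon^2}2(x^2-y^2).$$
With $U=\varepsilon U_1+\frac{\varepsilon^2}2U_2$, we get
$$\Xi_0+\varepsilon\Xi_1+\frac{\varepsilon^2}2\Xi_2=(1+U_0+U)\exp(M+UU_0)=(1+U)(1+U_0)\exp M.$$
This proves the first assertion.

For $a>b$ we have $Q'_{(a,b)}=h_ah_b+2\sum_{i\geq1}(-1)^ih_{a+i}h_{b-i}$. Therefore
$$M_{ab}=h_{a/2}h_{b/2}+2(-1)^a\sum_{0\leq2i<b}h_ih_{(a+b)/2-i}.$$
This gives \eqref{eq:M} both for $(a,b)$ and, by skew-symmetry, for $(b,a)$.
\end{proof}

\subsection{From Pfaffians to a determinant}
For a character $\chi$ of $Z$, put
$$\eta_a=(-1)^{|\{b\in K\mid b\prec a\}|}\chi(z_{\{a\}})\qquad(a\in K).$$
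Define $P=\{a\mid\eta_a=1\}$ if $f=0$, and $P=\{a\mid\eta_a=(-1)^{a+1}\}$ if $f>0$. Clearly $\chi\mapsto P$ is a bijection.

Let $*$ be the anti-automorphism of the exterior algebra which fixes the coefficients and sends $\xi_a$ to $\eta_a\xi_a$. Inserting the factors of $\xi_A^*$ into $\xi_{K-A}$ one at a time, we find $\xi_A^*\xi_{K-A}=\chi(z_A)\xi_K$. Hence $\sum_A\chi(z_A)\Phi'_A$ is the coefficient of $\xi_K$ in $\Xi_0^*\Xi_0$, $\Xi_0^*\Xi_1+\Xi_1^*\Xi_0$, or $\Xi_0^*\Xi_2-\Xi_2^*\Xi_0$, for $f=0,1,2$ respectively. By Lemma \ref{lem:pf}, this element is
\begin{equation}\label{eq:prod}
(1+U_0^*)\,B_f\,(1+U_0)\exp(M+M^*),
\end{equation}
where $B_0=1$, $B_1=U_1+U_1^*$, and $B_2=U_2-U_2^*$.

Write $U_j=U_j'+U_j''$, where $U_j'$ consists of the terms with $a\in P$. The form $U_1$ involves only odd $a$, while $U_0$ and $U_2$ involve only even $a$. If $f=0$, then $U_0^*=U_0'-U_0''$. If $f>0$, then $U_0^*=U_0''-U_0'$, and $B_f=2U_f'$ anticommutes with it. In all cases,
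$$(1+U_0^*)B_f(1+U_0)=B_f(1+U_0'-U_0'')(1+U_0)=B_f(1+2U_0')\exp(2U_0'U_0'').$$
Next, $(\xi_a\xi_b)^*=-\eta_a\eta_b\xi_a\xi_b$, and $M_{ab}=0$ if $a,b$ have different parities. So
$$M+M^*=2\sum_{a\in P,\,b\in K-P}M_{ab}\xi_a\xi_b.$$

For $b\in\hat K-P$ put $\ell_b=\sum_{a\in P}\kappa(a,b)\xi_a$. Note that $\ell_{-j}=U'_j$ whenever $-j\in\hat K-K$. By \eqref{eq:M}, the element \eqref{eq:prod} equals
$$B_f\,(1+2U_0')\prod_{b\in K-P}\big(1+4(-1)^b\ell_b\xi_b\big).$$
To obtain $\xi_K$, we must take the second term in each factor of the last product. For reasons of parity, we must take the term $2U_0'$ exactly when $0\in\hat K$. Thus the coefficient of $\xi_K$ is $\pm4^{|K-P|}2^{|\hat K-K|}$ times the coefficient of $\xi_P$ in $\prod_{b\in\hat K-P}\ell_b$.

The form $\ell_b$ involves only those $\xi_a$ with $a\equiv b\pmod2$. So this coefficient vanishes unless $P$ is balanced, and in that case it is $\pm\Delta_P$. For balanced $P$ we also have $|P|=|K-P|+|\hat K-K|$, so the power of $2$ is $2^{|K|}$. This proves the formula in Proposition \ref{prop:det}.

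\subsection{Nonvanishing}
Let $P$ be balanced. Up to sign, $\Delta_P$ is the product of two determinants, one for each parity. Order the monomials in $h_1,h_2,\ldots$ lexicographically, with $h_1<h_2<\cdots$. For $a\equiv b\pmod2$, the leading term of $\kappa(a,b)$ is $\pm h_{(a+b)/2}$. If $a>a'$ and $b>b'$ all have the same parity, then
$$h_{(a+b)/2}\,h_{(a'+b')/2}>h_{(a+b')/2}\,h_{(a'+b)/2}.$$
So in each of the two determinants, the order-preserving matching of rows with columns has a larger leading monomial than any other matching. Hence $\Delta_P\neq0$, and the proof is complete.

\end{document}
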